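\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Inverse Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Mixed Spectral Data and the Maximum Principle]
{Mixed Spectral Data for Schr\"{o}dinger Operators and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatino\u{g}lu showed that an $L^1$-potential on a finite interval is determined by one spectrum, any part of a second spectrum, and those norming constants of the first spectrum which carry the indices of the omitted eigenvalues. We give a short proof, for all separated boundary conditions, by the maximum modulus principle in a half-plane. It uses no infinite products and assumes no inverse spectral theorem. We also deduce the known results on non-matching index sets from a single weaker condition.
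\end{abstract}
\maketitle

\section{\bf Introduction}

Let $q\in L^1(0,\pi)$ be real-valued. We study the Schr\"{o}dinger equation
\begin{equation}\label{eq}
 -u''+qu=zu
\end{equation}
on $(0,\pi)$, subject to
\begin{align*}
 &u(0)\cos\alpha-u'(0)\sin\alpha=0,\\
 &u(\pi)\cos\beta+u'(\pi)\sin\beta=0,
\end{align*}
where $\alpha,\beta\in[0,\pi)$. The set of eigenvalues is denoted by $\sigma_{\alpha,\beta}$.

Borg \cite{BOR} and Levinson \cite{LVS} proved that two spectra with the same $\beta$ determine $q$. Marchenko \cite{MAR} proved that $q$ is also determined by the spectral measure, that is, by one spectrum and its norming constants.

Later, del Rio, Gesztesy and Simon \cite{DGS,GS} and Horv\'{a}th \cite{HOR1,HOR2} worked with parts of spectra. Wei and Xu \cite{WX} and Horv\'{a}th and S\'{a}f\'{a}r \cite{HS} added subsets of norming constants to such data.

Hatino\u{g}lu \cite{HAT} considered a problem which has the theorems of Borg and Marchenko as its two extreme cases.

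\begin{problem}
Suppose that one spectrum is known, and that for each $n$ we are told either its $n$-th norming constant or the $n$-th eigenvalue of a second spectrum. Is $q$ determined?
\end{problem}

The main theorem of \cite{HAT} says that it is. Our purpose is to prove this theorem in a simpler way.

The idea is easiest to see for the spectra $\sigma_{0,0}=\{a_n\}$ and $\sigma_{\pi/2,0}=\{b_n\}$. Let $f$ be the difference of the $m$-functions of two potentials with the same data. For each $n$, either $f$ has no pole at $a_n$, or $f$ vanishes at $b_n<a_n$. In the second case we remove the pole by the factor $(z-a_n)/(z-b_n)$. This factor increases $|f|$ to the left of $b_n$ and decreases $|f|$ on vertical lines to the right of $a_n$. Since $f$ is small on suitable distant vertical lines, the maximum principle forces $f=0$.

The contents are arranged as follows.
\begin{itemize}
 \item Section 2 collects facts from direct spectral theory and proves the one estimate we need.
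 \item Section 3.1 reproduces a short known proof that the $m$-function determines $q$. Section 3.2 compares our method with earlier ones.
 \item Section 4.1 proves the main theorem.
 \item Section 4.2 treats non-matching index sets. It is not needed for the matching case.
 \item Section 4.3 extends both results to all boundary conditions.
 \item Appendix A records the elementary function theory used.
\end{itemize}

\section{\bf Preliminaries}

\subsection{\bf Solutions and eigenvalues on a finite interval}

We write $\N=\{1,2,\dots\}$, $z=k^2$ and $\eta=|\im k|$. All potentials are real and summable, and a tilde marks objects belonging to a second potential $\wt q$. The boundary conditions are fixed. Spectral data \emph{determine} $q$ if every $\wt q$ with the same data equals $q$ almost everywhere. The facts in this subsection are classical; see \cite{LG,LS} and \cite[Chapter 9]{TES}.

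Let $u_z$, $s_z$, $c_z$ be the solutions of \eqref{eq} with
\begin{gather*}
 u_z(\pi)=\sin\beta,\qquad u_z'(\pi)=-\cos\beta,\\
 s_z(0)=c_z'(0)=0,\qquad s_z'(0)=c_z(0)=1.
\end{gather*}
They are entire in $z$. Variation of constants and Gronwall's inequality give, uniformly for $x\in[0,\pi]$ and $|k|\ge1$,
\begin{equation}\label{sol}
 s_z(x)=O\big(|k|^{-1}e^{\eta x}\big),\qquad
 \nu\,u_z(x)=y_k(x)+O\big(|k|^{-1}e^{\eta(\pi-x)}\big).
\end{equation}
Here $\nu=k$ and $y_k(x)=\sin k(\pi-x)$ if $\beta=0$, while $\nu=1/\sin\beta$ and $y_k(x)=\cos k(\pi-x)$ if $\beta\ne0$.

The eigenvalues $\lambda_1(\alpha,\beta)<\lambda_2(\alpha,\beta)<\cdots$ are the zeros, all simple, of
\[
 \Delta_\alpha(z):=u_z(0)\cos\alpha-u_z'(0)\sin\alpha .
\]
Spectra are always listed in this order. Those with the same $\beta$ and different $\alpha$ are disjoint. We have
\begin{equation}\label{asy}
 \lambda_n(\alpha,\beta)=(n-\delta)^2+\kappa+\frac1\pi\int_0^\pi q(x)\,dx+o(1),
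\end{equation}
where $2\delta$ is the number of nonzero entries of $(\alpha,\beta)$ and $\kappa$ depends only on $\alpha,\beta$. In particular, potentials sharing a spectrum have the same integral. Finally, a Dirichlet condition restricts the form domain, so by the min-max principle
\begin{equation}\label{mono}
 \lambda_n(\alpha,\beta)\le\lambda_n(0,\beta),\qquad n\in\N.
\end{equation}

\subsection{\bf The $m$-function and its point masses}

\begin{definition}
The Weyl-Titchmarsh $m$-function is
\[
 m_{\alpha,\beta}(z):=\frac{u_z'(0)\cos\alpha+u_z(0)\sin\alpha}{\Delta_\alpha(z)}.
\]
We abbreviate $m(z):=m_{0,\beta}(z)=u_z'(0)/u_z(0)$.
\end{definition}

The poles of $m_{\alpha,\beta}$ are simple and form the spectrum $\sigma_{\alpha,\beta}=\{a_n\}$. The residue at $a_n$ is $-\gamma_n$, where $\mu_{\alpha,\beta}=\sum\gamma_n\delta_{a_n}$ is the spectral measure. The numbers $1/\gamma_n$ are the norming constants \cite[Chapter 9]{TES}.

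To keep away from the poles, put
\[
 \Omega:=\big\{k^2:\dist(k,\tfrac12\mathbb Z)\ge\tfrac18\big\},\quad
 R_N:=(N+\tfrac14)^2,\quad H_N:=\{\re z\le R_N\}.
\]
The set $\Omega$ contains the circle $|z|=R_N$. It also contains the line $\partial H_N$ and all but a bounded part of $H_N$. Indeed, only points with $\eta<\frac18$ are in question, and $(\re k)^2=\re z+\eta^2$. Such points form a bounded subset of $H_N$, and on $\partial H_N$ they satisfy $N+\frac14\le|\re k|<N+\frac38$. Note also that by \eqref{asy},
\begin{equation}\label{gap}
 \lambda_N(0,\beta)<R_N<\lambda_{N+1}(0,\beta)\qquad\text{for large }N.
\end{equation}

On $\Omega$ we have $1/y_k(0)=O(e^{-\pi\eta})$, see (A1). So by \eqref{sol} the solution $\psi_z:=u_z/u_z(0)=c_z+m(z)s_z$ satisfies, uniformly in $x$ for large $z\in\Omega$,
\begin{equation}\label{psi}
 \psi_z(x)=\frac{y_k(x)}{y_k(0)}+O\big(|k|^{-1}e^{-\eta x}\big)=O(e^{-\eta x}).
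\end{equation}
The next lemma is a form of the classical asymptotics of $m$; compare \cite{EVE}.

\begin{lemma}\label{decay}
If $\int_0^\pi q=\int_0^\pi\wt q$, then $m(z)-\wt m(z)\to0$ as $z\to\infty$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $\psi_z'\wt\psi_z-\psi_z\wt\psi_z'$ equals $m-\wt m$ at $0$, vanishes at $\pi$, and has derivative $(q-\wt q)\psi_z\wt\psi_z$. Hence, by \eqref{psi},
\[
 m(z)-\wt m(z)=\frac1{y_k(0)^2}\int_0^\pi(\wt q-q)\,y_k^2\,dx+O(|k|^{-1}).
\]
Now $2y_k(x)^2=1\pm\cos2k(\pi-x)$. The constant contributes nothing to the integral, and the cosine contributes $o(e^{2\pi\eta})$ by the Riemann-Lebesgue lemma (A2).
\end{proof}

\section{\bf Uniqueness theorems for regular Schr\"{o}dinger operators}

\subsection{\bf A classical result}

We include the proof of the following theorem so that no inverse result has to be taken on trust. The argument is due to Bennewitz \cite{BEN}.

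\begin{theorem}[Borg \cite{BOR2}, Marchenko \cite{MAR}]\label{BM}
If $m=\wt m$, then $q=\wt q$ a.e.
\end{theorem}

\begin{proof}
For fixed $x$, the entire function $c_z\wt s_z-\wt c_zs_z$ equals $\psi_z\wt s_z-\wt\psi_zs_z$. By \eqref{sol} and \eqref{psi} it is $O(1/N)$ on $|z|=R_N$, so it vanishes identically. Fix a nonreal $z$. Then $s_z$ and $\wt s_z$ have no zeros in $(0,\pi]$, because Dirichlet eigenvalues on any interval are real. Differentiating $c_z/s_z=\wt c_z/\wt s_z$ in $x$ gives $s_z^{-2}=\wt s_z^{\,-2}$. Thus $s_z=\pm\wt s_z$ with a fixed sign, and $q=z+s_z''/s_z=\wt q$ a.e.
\end{proof}

\subsection{\bf Earlier approaches to mixed data}

The proof in \cite{HAT} writes $m$ as an infinite product and splits off the factors containing the unknown zeros. By \v{C}ebotarev's representation of meromorphic Herglotz functions, this subproduct is known up to a linear polynomial. The two coefficients are then found by two separate asymptotic arguments, and Borg's two-spectra theorem finishes the proof. General boundary conditions are divided into four cases. The later versions for Jacobi operators \cite{HAT2} and for meromorphic inner functions \cite{HAT3} rest on the same factorization.

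A second approach reads common spectral data of two potentials as zeros of $m-\wt m$ or of a Wronskian. One then divides by a canonical product and uses a Phragm\'{e}n-Lindel\"{o}f argument \cite{DGS,GS}, estimates a counting function through Jensen's formula \cite{HOR1}, or passes to the completeness of a trigonometric system \cite{HOR2,HS}. A common norming constant makes a zero double; compare \cite{WX,HS}.

We take this way of reading the data from those papers. What we change is the next step, which becomes Lemma \ref{half}. Multiplying by a finite product before applying the maximum principle is an old device, familiar from Blaschke products. The point here is that in a \emph{left half-plane} the inequality \eqref{mono} makes every factor work in our favor. No product has to converge or to be estimated, and no counting function is needed. In Section 4.2, where zeros and poles need not be paired in this way, we return to Jensen's formula.

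\section{\bf The inverse problem with mixed data}

\subsection{\bf The main result for the Dirichlet-Dirichlet and Neumann-Dirichlet spectra}

\begin{lemma}\label{half}
Let $f$ be meromorphic in $\mathbb C$ and tend to $0$ at infinity in $H=\{\re z\le R\}$. Suppose that, for finitely many pairs of real numbers $z_j\le p_j<R$, the function
\[
 g(z):=f(z)\prod_j\frac{z-p_j}{z-z_j}
\]
has no poles in $H$. Then $|f(\xi)|\le\sup_{\partial H}|f|$ for every real $\xi<R$ lying to the left of all the $z_j$.
\end{lemma}

\begin{proof}
Each factor of the product has modulus at least $1$ at $\xi$ and at most $1$ on $\partial H$. Since $g$ tends to $0$ at infinity in $H$, the maximum principle (A3) gives
\[
 |f(\xi)|\le|g(\xi)|\le\sup_{\partial H}|g|\le\sup_{\partial H}|f|.\qedhere
\]
\end{proof}

\begin{theorem}[{Hatino\u{g}lu \cite[Theorem 4.2]{HAT}}]\label{main}
Let $q\in L^1(0,\pi)$, $\sigma_{0,0}=\{a_n\}_{n\in\N}$, $\sigma_{\pi/2,0}=\{b_n\}_{n\in\N}$ and $\mu_{0,0}=\sum\gamma_n\delta_{a_n}$. For every $A\subseteq\N$, the data $\{a_n\}_{n\in\N}$, $\{b_n\}_{n\notin A}$, $\{\gamma_n\}_{n\in A}$ determine $q$.
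\end{theorem}

\begin{proof}
Let $\wt q$ have the same data, and put $f:=m-\wt m$. By \eqref{asy} and Lemma \ref{decay}, $f$ tends to $0$ at infinity in $\Omega$. The poles of $f$ are simple and lie among the $a_n$ with $n\notin A$, since the residues cancel for $n\in A$. Also $f(b_n)=0$ for $n\notin A$. So by \eqref{gap}, for large $N$ the function
\[
 f(z)\prod_{n\le N,\ n\notin A}\frac{z-a_n}{z-b_n}
\]
has no poles in $H_N$. As $b_n\le a_n$ by \eqref{mono}, Lemma \ref{half} gives, for every $\xi<b_1$,
\[
 |f(\xi)|\le\sup_{\partial H_N}|f|\longrightarrow0\qquad(N\to\infty).
\]
Hence $f\equiv0$, and $q=\wt q$ a.e.\ by Theorem \ref{BM}.
\end{proof}

\begin{remark}
The two-spectra theorem was not used. The proof yields it when $A=\emptyset$.
\end{remark}

\subsection{\bf Non-matching index sets}

Now let the point masses be known for $n\in A$, and let the eigenvalues $b_n$ be missing for $n\in B$, where $A,B\subseteq\N$. As in \cite{HAT}, we add a constant to the potential so that both spectra are positive.

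Call a finite or infinite sequence $\Lambda$ of positive numbers \emph{admissible} if it has $O(\sqrt r)$ terms in $(0,r]$, counted with repetitions. Then $P_\Lambda(z):=\prod_{\lambda\in\Lambda}(1-z/\lambda)$ is entire. Put
\begin{equation}\label{G}
 G(z):=\prod_{n\in B}\Big(1-\frac z{b_n}\Big)\prod_{n\in A}\Big(1-\frac z{a_n}\Big)^{-1}.
\end{equation}

\begin{lemma}\label{jensen}
Let $f\not\equiv0$ be meromorphic in $\mathbb C$ with $\max_{|z|=R_N}|f|\to0$. If $Z$ and $\Pi$ are admissible and $fP_\Pi/P_Z$ is entire, then $P_\Pi(-r)/P_Z(-r)\to\infty$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
By (A4), the mean of $\log|P_\Pi/P_Z|$ over $|z|=r$ is
\[
 J(r):=\sum_{\lambda\in\Pi}\log^+\frac r\lambda-\sum_{\lambda\in Z}\log^+\frac r\lambda,
\]
and the mean of $\log|fP_\Pi/P_Z|$ is bounded below for $r\ge1$. Therefore $J(R_N)\to+\infty$. The function $J$ is continuous and piecewise smooth with $J'(r)=O(r^{-1/2})$, so it varies by $O(1)$ on $[R_N,R_{N+1}]$. Thus $J(r)\to+\infty$, and $J$ is bounded below on $[0,\infty)$.

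Integration by parts gives $\log(1+r/\lambda)=\int_0^\infty\log^+(rt/\lambda)(1+t)^{-2}dt$. Summing over $\Pi$ and over $Z$ and applying Fatou's lemma, we get
\[
 \log\frac{P_\Pi(-r)}{P_Z(-r)}=\int_0^\infty\frac{J(rt)}{(1+t)^2}\,dt\longrightarrow+\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{non}
In the notation of Theorem \ref{main}, suppose that
\begin{equation}\label{cond}
 \liminf_{r\to+\infty}G(-r)<\infty.
\end{equation}
Then $\{a_n\}_{n\in\N}$, $\{b_n\}_{n\notin B}$, $\{\gamma_n\}_{n\in A}$ determine $q$.
\end{theorem}

\begin{proof}
Let $\wt q$ have the same data. Put $f:=m-\wt m$, $Z:=\{b_n\}_{n\notin B}$ and $\Pi:=\{a_n\}_{n\notin A}$. Then $fP_\Pi/P_Z$ is entire, and by \eqref{mono}
\[
 \frac{P_\Pi(-r)}{P_Z(-r)}=G(-r)\prod_{n\in\N}\frac{1+r/a_n}{1+r/b_n}\le G(-r).
\]
By \eqref{cond} and Lemmas \ref{decay} and \ref{jensen}, $f\equiv0$. Theorem \ref{BM} completes the proof.
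\end{proof}

To compare this with \cite{HAT}, let $\{k_n\}_{n\in\N}$ and $\{l_n\}_{n\in\N}$ be strictly increasing sequences in $\N$. For $n\le j$, let $\rho_{n,j}$ be the residue at $a_{k_n}$ of
\[
 G_j(z):=\prod_{i=1}^j\frac{1-z/b_{l_i}}{1-z/a_{k_i}}.
\]

\begin{corollary}\label{cor}
Let $A=\{k_n\}_{n\in\N}$. Condition \eqref{cond}, and hence uniqueness, holds in each of the following cases.
\begin{enumerate}
 \item[(i)] $B=\{l_n\}_{n\ne s}$ for some $s\in\N$, and $S:=\sup_j\sum_{n\le j}|\rho_{n,j}|/a_{k_n}^2<\infty$.
 \item[(ii)] $B=\{l_n\}_{n\in\N}$, and $\sum_n|a_{k_n}/b_{l_n}-1|<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The rational function $G_j$ is bounded at infinity and $G_j(0)=1$. Its partial fraction expansion gives
\[
 G_j(-r)=1+\sum_{n\le j}\frac{\rho_{n,j}\,r}{a_{k_n}(a_{k_n}+r)}\le1+Sr.
\]
Letting $j\to\infty$ we obtain $G(-r)\le(1+Sr)/(1+r/b_{l_s})$, which is bounded.

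(ii) Factor by factor, $G(-r)\le\prod_n\max(1,a_{k_n}/b_{l_n})<\infty$.
\end{proof}

\begin{remark}\label{rem}
Case (ii) is \cite[Theorem 4.8]{HAT}. Case (i) contains \cite[Theorem 4.6]{HAT}, which assumes
\[
 \lim_{j\to\infty}\sum_{n\le j}\frac{|\rho_{n,j}-\rho_n|}{a_{k_n}^2}<\infty
 \qquad\text{and}\qquad
 \sum_{n\in\N}\frac{|\rho_n|}{a_{k_n}^2}<\infty,
\]
where $\rho_n=\lim_j\rho_{n,j}$. These give $S<\infty$ by the triangle inequality.
\end{remark}

\subsection{\bf General boundary conditions}

Let $\alpha_1,\alpha_2,\beta\in[0,\pi)$ with $\alpha_1\ne\alpha_2$. From now on
\[
 \sigma_{\alpha_2,\beta}=\{a_n\}_{n\in\N},\qquad
 \sigma_{\alpha_1,\beta}=\{b_n\}_{n\in\N},\qquad
 \mu_{\alpha_2,\beta}=\sum_{n\in\N}\gamma_n\delta_{a_n},
\]
and $d_n:=\lambda_n(0,\beta)$. In \cite{HAT} the point masses are taken from the function
\[
 \frac{\Delta_{\alpha_1}}{\sin(\alpha_2-\alpha_1)\,\Delta_{\alpha_2}}
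 =m_{\alpha_2,\beta}+\cot(\alpha_2-\alpha_1),
\]
so they are the same numbers $\gamma_n$.

We avoid a division into cases by continuing to work with $m=m_{0,\beta}$, whatever $\alpha_1$ and $\alpha_2$ are. The link is the entire function
\[
 W(z):=u_z'(0)\wt u_z(0)-u_z(0)\wt u_z'(0).
\]
A determinant is unchanged by a rotation, so
\begin{equation}\label{W}
 W=(m_{\alpha,\beta}-\wt m_{\alpha,\beta})\,\Delta_\alpha\wt\Delta_\alpha
 \qquad\text{for every }\alpha.
\end{equation}
Consequently $W$ vanishes at each point of $\sigma_{\alpha,\beta}\cap\wt\sigma_{\alpha,\beta}$, and the zero is at least double if the two point masses there agree.

\begin{theorem}[{Hatino\u{g}lu \cite[Theorem 4.11]{HAT}}]\label{general}
Let $q\in L^1(0,\pi)$. For every $A\subseteq\N$, the data $\{a_n\}_{n\in\N}$, $\{b_n\}_{n\notin A}$, $\{\gamma_n\}_{n\in A}$ determine $q$.
\end{theorem}

\begin{proof}
Let $\wt q$ have the same data. By \eqref{asy} and Lemma \ref{decay}, the function $f:=m-\wt m=W/(\Delta_0\wt\Delta_0)$ tends to $0$ at infinity in $\Omega$. Put $w_n:=a_n$ for $n\in A$ and $w_n:=b_n$ for $n\notin A$. The two spectra are disjoint, so by \eqref{W} the quotient $W(z)/\prod_{n\le N}(z-a_n)(z-w_n)$ is entire. By \eqref{gap}, for large $N$ the function
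\[
 f(z)\prod_{n\le N}\frac{z-\wt d_n}{z-a_n}\cdot\frac{z-d_n}{z-w_n}
\]
therefore has no poles in $H_N$. Moreover $a_n\le\wt d_n$ and $w_n\le d_n$ by \eqref{mono}. Lemma \ref{half} gives $|f(\xi)|\le\sup_{\partial H_N}|f|\to0$ for every $\xi<\min(a_1,b_1)$. Hence $f\equiv0$, and Theorem \ref{BM} applies.
\end{proof}

\begin{theorem}\label{gnon}
Let $q\in L^1(0,\pi)$ and $A,B\subseteq\N$. Suppose that both spectra are positive and that the function \eqref{G} satisfies \eqref{cond}. Then $\{a_n\}_{n\in\N}$, $\{b_n\}_{n\notin B}$, $\{\gamma_n\}_{n\in A}$ determine $q$.
\end{theorem}

\begin{proof}
Let $\wt q$ have the same data and put $f:=m-\wt m$. Let $Z$ consist of $\{a_n\}_{n\in\N}$, $\{a_n\}_{n\in A}$ and $\{b_n\}_{n\notin B}$, and let $\Pi$ consist of $\{d_n\}_{n\in\N}$ and $\{\wt d_n\}_{n\in\N}$, with repetitions kept. Both are admissible by \eqref{asy} and \eqref{mono}, and $fP_\Pi/P_Z$ is entire by \eqref{W}. By \eqref{mono},
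\[
 \frac{P_\Pi(-r)}{P_Z(-r)}
 =G(-r)\prod_{n\in\N}\frac{1+r/\wt d_n}{1+r/a_n}\cdot\frac{1+r/d_n}{1+r/b_n}\le G(-r).
\]
Lemmas \ref{decay} and \ref{jensen} give $f\equiv0$, and Theorem \ref{BM} applies.
\end{proof}

\begin{remark}
The estimates in Corollary \ref{cor} and Remark \ref{rem} do not involve the boundary conditions. Hence Theorem \ref{gnon} contains \cite[Theorems 4.13 and 4.14]{HAT}. The additional assumption made there for $\alpha_1,\alpha_2\ne0$, that $k_n\ne l_n$ for all large $n$, can be dropped.
\end{remark}

\appendix
\section{Elementary tools from function theory}

\noindent(A1) If $\dist(k,\frac12\mathbb Z)\ge\frac18$, then $|\sin\pi k|$ and $|\cos\pi k|$ are at least $ce^{\pi\eta}$, with an absolute constant $c>0$. This follows from
\[
 |\sin\pi k|^2=\sin^2(\pi\re k)+\sinh^2\pi\eta
\]
and the same identity with $\cos$ in place of $\sin$.

\medskip
\noindent(A2) \emph{Riemann-Lebesgue lemma.} If $h\in L^1(0,\pi)$, then
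\[
 e^{-2\pi\eta}\int_0^\pi h(x)\cos2k(\pi-x)\,dx\to0\qquad\text{as }|k|\to\infty.
\]
For $h\in C^1[0,\pi]$, integrate by parts. The general case follows by density, since the expression has modulus at most $\|h\|_1$.

\medskip
\noindent(A3) \emph{Maximum principle.} If $g$ is holomorphic on a closed half-plane $H$ and tends to $0$ at infinity in $H$, then $|g|\le\sup_{\partial H}|g|$ on $H$. To see this, apply the usual maximum modulus principle to large half-discs.

\medskip
\noindent(A4) \emph{Jensen's formula} (used only in Lemma \ref{jensen}). If $h(z)=Cz^d+\cdots$ is entire with $C\ne0$, then
\[
 \frac1{2\pi}\int_0^{2\pi}\log|h(re^{i\theta})|\,d\theta
 =\log|C|+d\log r+\sum_{\lambda}\log^+\frac r{|\lambda|},
\]
where $\lambda$ runs over the nonzero zeros of $h$, with multiplicity.

\end{document}
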